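\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Blow-up at the critical parameters]{Blow-up at the critical parameters for the mean field equation on planar domains}
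\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $m\geq 2$ we construct a bounded domain $\Omega\subset\R^2$ with real-analytic boundary on which the Dirichlet problem for $-\Delta u=\rho\, e^u/\int_\Omega e^u$, with $\rho$ exactly equal to $8\pi m$, has a family of solutions blowing up at $m$ points. The a priori bound, which is known on every smooth domain for $\rho\notin 8\pi\N$ and for $\rho=8\pi$, therefore fails at each of the remaining values. The same construction yields domains without continuous symmetries on which the Gelfand problem $-\Delta u=\lambda e^u$ has a closed curve of solutions for a fixed $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth bounded domain $\Omega\subset\R^2$, and for a parameter $\rho>0$, we study the mean field equation
\begin{equation}
\label{mf}
-\Delta u=\rho\,\frac{e^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
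\end{equation}
With $\lambda:=\rho/\int_\Omega e^u$ it becomes the Gelfand problem
\begin{equation}
\label{gelfand}
-\Delta u=\lambda e^u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and $\rho=\lambda\int_\Omega e^u$ is called the \emph{mass} of $u$. We ask whether the solutions of \eqref{mf} are uniformly bounded once $\Omega$ and $\rho$ are fixed.

Equation \eqref{mf} arises in the statistical mechanics of point vortices \cite{CLMP,Ki}. Its compactness theory goes back to Nagasaki and Suzuki \cite{NS1}, Brezis and Merle \cite{BM} and Li and Shafrir \cite{LS}, see also \cite{Li,MW}. Let $G_\Omega$ be the Dirichlet Green's function of $-\Delta$. If $u_n$ are solutions with bounded masses $\rho_n$ and $\max u_n\to\infty$, then along a subsequence
\begin{equation}
\label{blowup}
\lambda_n\to0,\qquad \rho_n\to 8\pi m,\qquad u_n\to \mathcal G:=8\pi\sum_{j=1}^m G_\Omega(q_j,\cdot)
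\end{equation}
for some $m\in\N$ and distinct points $q_1,\dots,q_m\in\Omega$. Hence the answer is positive when $\rho\notin 8\pi\N$. This is the basis of the degree formula of Chen and Lin \cite{CL2}. Sequences as in \eqref{blowup} have been constructed in \cite{We,Mo,BP,DKM,EGP}, with masses which tend to $8\pi m$ but are not prescribed to equal it.

At a \emph{critical parameter} $\rho=8\pi m$ one has to know the difference $\rho_n-8\pi m$. Its leading term was found by Chen and Lin \cite{CL1} for equations with a weight, and that term vanishes identically for \eqref{mf}. The next term is given by
\begin{equation}
\label{D expansion}
\rho_n-8\pi m=\lambda_n\big(\mathcal D(q_1,\dots,q_m)+o(1)\big),
\end{equation}
where $\mathcal D$ is the finite part of the divergent integral $\int_\Omega e^{\mathcal G}$. We refer to \cite{CCL,BL} for $m=1$ and to Bartolucci, Jevnikar, Lee and Yang \cite{BJLY} for general $m$. So the solutions with $\rho=8\pi m$ are bounded provided that $\mathcal D$ vanishes at no possible blow-up configuration. Non-vanishing conditions of this kind also enter the Morse theory of the resonant problem on surfaces \cite{AB,AHWZ}.

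For $m=1$ no such condition is needed. Indeed, \eqref{mf} has at most one solution for $\rho=8\pi$, by Chang, Chen and Lin \cite{CCL} if $\Omega$ is simply connected and by Bartolucci and Lin \cite{BL} in general. For $m\geq2$ it has remained open, as far as we know, whether the bound holds on every smooth domain. The familiar examples of blow-up at a fixed critical parameter are the round sphere and certain flat tori with a singular source \cite{LW}. They are produced by a noncompact group of M\"obius transformations acting on the developing map, and the Dirichlet condition is not preserved by this action.

\section{Main results}

We show that the a priori bound fails for every $m\geq2$. By a \emph{hole} of $\Omega$ we mean a bounded component of $\R^2\setminus\Omega$.

\begin{theorem}
\label{thm main}
Let $m\geq2$ and $k\geq1$ be integers. There are a bounded domain $\Omega\subset\R^2$ with real-analytic boundary and exactly $k$ holes, distinct points $q_1,\dots,q_m\in\Omega$, and functions $u_t\in C^\infty(\overline\Omega)$, depending real-analytically on $t\in(0,1]$, with the following properties.
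\begin{enumerate}[(i)]
\item \textbf{Exact mass:} For every $t\in(0,1]$, the function $u_t$ solves \eqref{mf} with $\rho=8\pi m$.
\item \textbf{Blow-up:} As $t\to0$, we have $\max u_t\to\infty$, and $u_t\to 8\pi\sum_{j}G_\Omega(q_j,\cdot)$ locally uniformly on $\overline\Omega\setminus\{q_1,\dots,q_m\}$.
\end{enumerate}
\end{theorem}

Together with the results recalled above, this determines the parameters $\rho>0$ for which the solutions of \eqref{mf} are bounded on every smooth bounded domain. They are exactly those outside $\{16\pi,24\pi,32\pi,\dots\}$.

Our second result concerns the number of solutions of \eqref{gelfand}.

\begin{theorem}
\label{thm gelfand}
Let $\lambda>0$ and $k\geq1$. There is a bounded domain $\Omega\subset\R^2$ with real-analytic boundary, exactly $k$ holes and finite isometry group, on which \eqref{gelfand} has a nonconstant closed real-analytic curve of solutions. In particular, there are infinitely many solutions modulo the isometries of $\Omega$.
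\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item A zero of $\mathcal D$ is not enough for Theorem \ref{thm main}. By \eqref{D expansion} it only gives $\rho_n-8\pi m=o(\lambda_n)$, whereas along our family the difference vanishes identically. This amounts to infinitely many conditions on $\Omega$.

\item On a round annulus, \eqref{gelfand} has nonradial solutions \cite{NS2}, and hence circles of solutions. For a generic domain the solution set is regular \cite{BHJY}. Theorem \ref{thm gelfand} shows that a continuum of solutions need not come from a symmetry of the domain. This contrasts with the Liouville equation on closed surfaces with conical singularities, where Tan \cite{Tan} has recently proved Eremenko's finiteness conjecture for the associated projective structures.

\item Our construction needs a hole. We do not know whether either theorem holds for $k=0$.
\end{enumerate}
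\end{remarks}

The domain in Theorem \ref{thm main} is a thin annulus, joined by narrow channels to $m$ small chambers inside its hole. One peak of the solution travels around the annulus, and $m-1$ of the chambers contain one peak each. The peak in the annulus carries a little more mass than $8\pi$, and the others a little less. Prescribing the total mass then determines $\lambda$ as a function of the position of the travelling peak, and we arrange that this function changes sign.

The channels destroy the rotation invariance which allows the peak to travel. We restore the whole circle of solutions by deforming the outer boundary. The use of an implicit function theorem in the geometry to preserve a family of critical points goes back to Guillemin's work on Zoll surfaces \cite{Gu}. The obstacle here is that the $n$-th Fourier mode of the deformation acts on the peak with a strength exponentially small in $n$. We overcome it by letting the position of the peak become complex, until it reaches the outer boundary and passes through it. On the other side, the deformation enters the equilibrium condition through its value at one point, and the ordinary implicit function theorem applies. We work with Liouville's formula, as Weston \cite{We} and Moseley \cite{Mo} did, and we cross the boundary by solving an ordinary differential equation, in the manner of Lewy \cite{Le}. Chambers joined by thin channels were used to produce several peaks in \cite{EGP}.

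\subsection{Structure of the paper}
Section \ref{sec curves} constructs closed curves of solutions on perturbations of an annulus. Its key step is the passage through the boundary in Lemma \ref{lem crossing}. In Section \ref{sec proof} we choose the chambers and prove both theorems. Appendix \ref{app domain} treats the dependence on the domain, and Appendix \ref{app annulus} contains two computations on the annulus. The proofs use none of the results quoted above.

\subsection{Notation}
We identify $\R^2$ with $\C$ and write $\DD=B(0,1)$. Circles are oriented counterclockwise. If $\Gamma$ is a finite union of circles, $W(\Gamma)$ is the Banach algebra of functions with an absolutely convergent Fourier series on each circle. Note that $C^1(\Gamma)\subset W(\Gamma)$. We write $W[t_1,t_2]$ for the algebra of Laurent series $a=\sum a_n\zeta^n$ with $\sum|a_n|\max(t_1^n,t_2^n)<\infty$. The letter $C$ denotes constants which may change from line to line.

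\section{Closed curves of solutions}
\label{sec curves}

In this section we fix $m\geq1$, $r\in(\frac34,1)$ and $\ell_0,\ell_*\in(0,\frac1{8m})$. Set $A:=\{r<|\zeta|<1\}$ and $p_j:=\frac12e^{2\pi ij/m}$. Our reference set is the disjoint union
\[
D_0:=A\cup B(p_0,\ell_0)\cup\bigcup_{j=1}^{m-1}B(p_j,\ell_*).
\]
From now on $j$ runs over $1,\dots,m-1$ unless stated otherwise. By Lemma \ref{lem Lambda}, the function
\begin{equation}
\label{Lambda}
\Lambda(t):=\frac{\log t}{\log r}-2\sum_{n\geq0}\left(\frac{r^{2n}t}{1-r^{2n}t}-\frac{r^{2n+2}/t}{1-r^{2n+2}/t}\right)
\end{equation}
has exactly one zero $r_0^2$ in $(r,1)$, and $\Lambda'(r_0^2)\neq0$. Since $r<r_0^2$, we can fix radii
\begin{gather*}
r<r_1<r_2<r_-<r_0<r_+<1<\sigma_1<\sigma_2<\sigma_*<R<R',\\
r_-r_+=r_0^2,\qquad r_2R'<r_0^2,\qquad r_+R'<1 .
\end{gather*}

The deformation of the domain is encoded in a series $h=\sum_{n\geq1}h_n\zeta^n$ with $\|h\|:=\sum|h_n|R^n<\infty$. We denote the space of these series by $W_+$, call $h$ \emph{real} if all $h_n$ are real, and set
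\[
H(\zeta):=\sum_{n\geq1}\frac{h_n}{n}\zeta^n,\qquad K(\zeta):=e^{H(\zeta)+H(\bar\zeta)},\qquad \Phi(\zeta):=\int_0^\zeta e^{H}.
\]
If $h$ is real and $\|h\|<1$, then $K=|\Phi'|^2$, and $\Phi$ is univalent on $B(0,R)$ because $\re\Phi'>0$. For $D\subset\DD$, problem \eqref{gelfand} on $\Phi(D)$ with $\lambda=8c$ is then equivalent to
\begin{equation}
\label{weighted}
-\Delta u=8cKe^u\quad\text{in }D,\qquad u=0\quad\text{on }\partial D .
\end{equation}

An open set $D\subset\DD$ is \emph{admissible} if it has Lipschitz boundary, is symmetric about the real axis, and contains $A$ and the discs $B(p_j,\frac34\ell_*)$. For such a set let
\begin{gather*}
U:=\big(D\cap B(0,r_2)\big)\setminus\bigcup_j\overline{B(p_j,\ell_*/4)},\\
\Gamma:=\partial B(0,r_2)\cup\bigcup_j\partial B(p_j,\ell_*/4),\qquad
\Gamma':=\partial B(0,r_1)\cup\bigcup_j\partial B(p_j,\ell_*/2).
\end{gather*}
The set $U$ will contain no peak. Let $M$ be a large constant, specified below. There is $c_0>0$, independent of $D$, such that for complex $g\in C(\Gamma)$, $c\in\C$ and $h\in W_+$ with
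\begin{equation}
\label{ball}
\|g\|_\infty<M,\qquad |c|<c_0,\qquad \|h\|<1,
\end{equation}
the contraction principle gives a unique solution $v\in C(\overline U)$ with $|v|\leq M+1$ of
\begin{equation}
\label{inner}
-\Delta v=8cKe^v\ \text{ in }U,\qquad v=g\ \text{ on }\Gamma,\qquad v=0\ \text{ on }\partial U\setminus\Gamma .
\end{equation}
The set $D$ will enter only through the map
\[
\cS_D(g,c,h):=\Big(v|_{\Gamma'},\ \int_UKe^v\Big)\in W(\Gamma')\times\C .
\]
We regard $\cS_D$ as a point of the Banach space of bounded holomorphic maps on \eqref{ball}, with the supremum norm, and we write $\cS_0:=\cS_{D_0}$. The aim of this section is the following statement.

\begin{theorem}
\label{thm curves}
There is a function $\cM_0(c)$, analytic near $c=0$ and defined after Lemma \ref{lem symm}, with the following property. Let $D$ be admissible with $\cS_D$ close enough to $\cS_0$, and suppose either that
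\begin{enumerate}[(a)]
\item a real constant $c$ close enough to $0$ is given, or that
\item $\cM_0(0)=0$ and $\cM_0'(0)\neq0$.
\end{enumerate}
Then there are a small real $h\in W_+$, a closed analytic curve $\gamma$ close to $\partial B(0,r_0)$, and real-analytic functions $c,\cM:\gamma\to\R$ such that the following holds.
\begin{enumerate}[(i)]
\item In case (a), $c$ is the given constant. In case (b), $\cM\equiv0$.
\item For each $z\in\gamma$ with $c(z)>0$, problem \eqref{weighted} with $c=c(z)$ has a solution $u_z$, real-analytic in $z$, with
\begin{equation}
\label{mass formula}
8c\int_DKe^{u_z}=8\pi m+8c\,\cM(z).
\end{equation}
\item There are points $x_0=z$ and $x_j$ close to $p_j$, continuous in $z\in\gamma$, at which $u_z=-2\log c+\cO(1)$. Away from these points $u_z$ is bounded independently of $c$. If $z$ tends to a zero of $c$, then $u_z\to8\pi\sum_{j=0}^{m-1}G_D(x_j,\cdot)$ locally uniformly away from the limit points.
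\item The data $h,\gamma,c,\cM$ depend continuously on $\cS_D$, and $h=0$ for $D=D_0$. If $c\equiv0$ in case (b), then these data coincide with those of case (a) for $c=0$.
\end{enumerate}
\end{theorem}

\subsection{The complexified problem}

If $F$ is meromorphic and locally univalent, $h$ is real and $c>0$, then Liouville's formula
\begin{equation}
\label{liouville}
u=\log\frac{|F'|^2}{K(1+c|F|^2)^2}
\end{equation}
gives a smooth solution of $-\Delta u=8cKe^u$. We use it in the band $\{r_1\leq|\zeta|\leq1\}$ and in the discs $B(p_j,\ell_*/2)$, and we replace $\overline{F(\zeta)}$ by an independent function $\tilde F(\bar\zeta)$. The position of the peak in the band and its conjugate become independent numbers $z$ and $y$, with $y$ close to $r_0^2/z$.

The boundary condition will be imposed on a circle $|\zeta|=\sigma$. We need three versions of the problem, in which $z$ ranges over a small neighbourhood of the following sets:
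\[
\begin{array}{lll}
\text{system I:}&\sigma=1,& T_\I:=\{r_-\leq|z|\leq r_+\},\\
\text{system II:}&\sigma=\sigma_*,& T_\II:=\{r_-\leq|z|\leq\sigma_2\},\\
\text{system III:}&\sigma=1,& T_\III:=\{\sigma_1\leq|z|\leq R'\}.
\end{array}
\]
Thus $z$ lies inside this circle in I and II, and outside it in III. In all cases $r_2<|z|<1/r_2$ and $r_2<|y|<1/\sigma_*$.

\emph{The unknowns in the band} are $y,\beta,s\in\C$, with $0<\re\beta<1$, and $a\in W[r_1,\sigma]$, $\tilde a\in W[r_1,1/\sigma]$, with $a_0=\tilde a_0$. We set
\begin{equation}
\label{ansatz}
\begin{aligned}
F'(\zeta)&=E(\zeta)\,\zeta^\beta\,\frac{(1-y\zeta)^2}{(\zeta-z)^2}\,e^{a(\zeta)},& E(\zeta)&:=e^{H(\zeta)+s\tilde a_{-1}\zeta},\\
\tilde F'(\eta)&=\tilde E(\eta)\,\eta^\beta\,\frac{(1-z\eta)^2}{(\eta-y)^2}\,e^{\tilde a(\eta)},\qquad& \tilde E(\eta)&:=e^{H(\eta)-s a_{-1}\eta}.
\end{aligned}
\end{equation}
The number $s$ is a Lagrange multiplier, which we shall eventually show to vanish. On a circle about the origin which avoids the pole we expand $F'=\zeta^\beta\sum f_n\zeta^n$ and define
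\[
F:=\zeta^\beta\sum_n\frac{f_n\,\zeta^{n+1}}{n+1+\beta},
\]
and likewise $\tilde F$. This is the only primitive along the circle with multiplier $e^{2\pi i\beta}$. Hence, if $F'$ has no residue between two such circles, the two primitives are restrictions of one multivalued meromorphic function. In products we read $\zeta^\beta\eta^\beta$ as $(\zeta\eta)^\beta$, so that $F(\zeta)\tilde F(\bar\zeta)$ and $F(\zeta)\tilde F(1/\zeta)$ are single-valued. For $r_1\leq|\zeta|\leq r_2$ we put
\begin{equation}
\label{u band}
\begin{split}
u(\zeta):={}&2\beta\log|\zeta|-2\log(zy)+2\log\frac{(1-y\zeta)(1-z\bar\zeta)}{(1-\zeta/z)(1-\bar\zeta/y)}\\
&+a(\zeta)+\tilde a(\bar\zeta)-2\log\big(1+cF(\zeta)\tilde F(\bar\zeta)\big),
\end{split}
\end{equation}
taking the principal logarithm of each factor. Then $e^u=F'\tilde F'/(E\tilde E(1+cF\tilde F)^2)$.

\emph{The unknowns in the $j$-th disc} are functions $\varphi_j$ and $\tilde\varphi_j$, holomorphic in $B(p_j,\ell_*/2)$ and $B(\bar p_j,\ell_*/2)$ respectively, whose derivatives belong to $W$ on the boundary. They are normalized by $\varphi_j'(p_j)=\tilde\varphi_j'(\bar p_j)$ and $\varphi_j''(p_j)=\tilde\varphi_j''(\bar p_j)=0$. Here we take $F=1/\varphi_j$ and $\tilde F=1/\tilde\varphi_j$, and for $\ell_*/4\leq|\zeta-p_j|\leq\ell_*/2$ we put
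\begin{equation}
\label{u disc}
u(\zeta):=\log\frac{\varphi_j'(\zeta)\,\tilde\varphi_j'(\bar\zeta)}{K(\zeta)\big(c+\varphi_j(\zeta)\tilde\varphi_j(\bar\zeta)\big)^2}.
\end{equation}

Let $v$ solve \eqref{inner} with $g=u|_\Gamma$. \emph{The equations} for $X:=(y,\beta,s,a,\tilde a,(\varphi_j,\tilde\varphi_j)_j)$ are
\begin{gather}
a(\zeta)+\tilde a(1/\zeta)=2\log\big(1+cF(\zeta)\tilde F(1/\zeta)\big)\qquad\text{on }|\zeta|=\sigma,\label{eq bdry}\\
u=v\qquad\text{on }\Gamma',\label{eq match}\\
h(y)-sa_{-1}y+\beta-\frac{2zy}{1-zy}+y\,\tilde a'(y)=0,\label{eq y}
\end{gather}
together with
\begin{align}
h(z)+s\tilde a_{-1}z+\beta-\frac{2zy}{1-zy}+z\,a'(z)&=0&&\text{in I and II},\label{eq z}\\
\omega+s\tilde a_{-1}z+\beta-\frac{2zy}{1-zy}+z^{-1}\tilde a'(1/z)&=0&&\text{in III}.\label{eq z out}
\end{align}
Equations \eqref{eq y} and \eqref{eq z} say that $\tilde F'$ and $F'$ have no residue. In \eqref{eq z out}, $\omega$ is an additional small parameter, which stands for $h(z)$. Apart from it, system III involves $h$ only on $\overline\DD$, and so it makes sense also for $|z|>R$.

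Finally, to a solution we attach the number
\begin{equation}
\label{M def}
\cM:=\int_UKe^v+\frac1{2i}\bigg(\oint_{|\zeta|=\sigma}-\oint_{|\zeta|=r_2}+\sum_j\oint_{|\zeta-p_j|=\ell_*/4}\bigg)\frac{\tilde F\diff F}{1+cF\tilde F},
\end{equation}
where $\tilde F$ is evaluated at $1/\zeta$ on the first circle and at $\bar\zeta$ on the others.

For $c=0$ and $D=D_0$ the equations in the band can be solved explicitly. Let
\[
\Theta(t):=\prod_{n\geq1}(1-r^{2n}t)(1-r^{2n}/t),\qquad \theta(t):=(1-t)\Theta(t),
\]
so that $\Theta(1/t)=\Theta(t)$ and $\theta(r^2/t)=\theta(t)$. Set
\begin{equation}
\label{explicit}
a(\zeta)=2\log\frac{\Theta(y\zeta)}{\Theta(\zeta/z)},\qquad \tilde a(\eta)=2\log\frac{\Theta(z\eta)}{\Theta(\eta/y)},\qquad \beta=\frac{\log(zy)}{\log r}.
\end{equation}
By the choice of the radii, all arguments of $\Theta$ have modulus in $(r^2,r^{-2})$, even for $|\zeta|,|\eta|$ down to $r$. The symmetry of $\Theta$ gives \eqref{eq bdry}. The symmetry of $\theta$ shows that the harmonic function \eqref{u band} vanishes on $|\zeta|=r$, which gives \eqref{eq match} on $|\zeta|=r_1$. Moreover,
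\[
y\,a_{-1}=z\,\tilde a_{-1}=-\kappa,\qquad\kappa:=\frac{2r^2(1-zy)}{1-r^2}\neq0 .
\]
Since $\Theta'(1)=0$, equations \eqref{eq y}--\eqref{eq z out} become
\begin{equation}
\label{reduced}
h(y)+\kappa s+\Lambda(zy)=0,\qquad \omega-\kappa s+\Lambda(zy)=0,
\end{equation}
with $\omega=h(z)$ in I and II. For $h=0$ and $\omega=0$ we thus obtain a solution $X_0(z)$ of each system from \eqref{explicit} and
\[
y=\frac{r_0^2}z,\qquad s=0,\qquad\varphi_j=\frac{\zeta-p_j}{\ell_*^2},\qquad\tilde\varphi_j=\frac{\eta-\bar p_j}{\ell_*^2}.
\]
It has $\beta\in(0,1)$, because $r<r_0^2<1$. We take $M$ larger than the supremum of the moduli of \eqref{u band} and \eqref{u disc} for these solutions.

\begin{lemma}
\label{lem ift}
If $(c,h,\omega,\cS_D)$ is close to $(0,0,0,\cS_0)$, then each of the three systems has a unique solution $X$ close to $X_0(z)$, for all $z$ in a fixed neighbourhood of $T_\I$, $T_\II$ or $T_\III$ respectively. Both $X$ and $\cM$ are holomorphic in $(z,c,h,\omega,\cS_D)$.
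\end{lemma}

\begin{proof}
We regard \eqref{eq bdry} and \eqref{eq match} as equations in $W(\partial B(0,\sigma))$ and $W(\Gamma')$. They make sense for every map close to $\cS_0$, whether or not it comes from a set $D$, and they are holomorphic in all variables. Since the sets $T$ are compact, it suffices to prove that the linearization in $X$ at $X_0(z)$ is invertible. At $c=0$, equations \eqref{eq bdry} and \eqref{eq match} do not contain $s$, and the band decouples from the discs.

\textit{The band.} Keep $y$ fixed. The variation of $u-v$ is harmonic in $\{r<|\zeta|<r_2\}$. It vanishes on the outer circle and equals the variation of $u$ on the inner one. On the $n$-th Fourier mode, $n\neq0$, the linearization is therefore
\[
(a_n,\tilde a_{-n})\mapsto\big((a_n+\tilde a_{-n})\sigma^n,\ k_n(a_nr^n+\tilde a_{-n}r^{-n})\big),\qquad k_n:=\frac{\sinh(n\log(r_2/r_1))}{\sinh(n\log(r_2/r))}.
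\]
On the mode $n=0$ it is $(a_0,\beta)\mapsto\big(2a_0,\,2k_0(a_0+\beta\log r)\big)$ with some $k_0>0$. All these matrices are invertible. Since $k_n(r_1/r)^{|n|}\to1$ and $r_1\sigma<1$, they tend to permutation matrices as $n\to\pm\infty$ when $a_n$ and $\tilde a_{-n}$ are weighted as in the norms. So the linearization in $(a,\tilde a,\beta)$ is an isomorphism.

\textit{The discs.} Write the variation of $\varphi_j$ as $\ell_*^{-2}\sum\delta_n(\zeta-p_j)^{n+1}$, with $n\geq-1$ and $n\neq1$, and similarly for $\tilde\varphi_j$, where $\tilde\delta_0=\delta_0$. The variation of $u$ is
\[
\sum_n(n-1)\big(\delta_n(\zeta-p_j)^n+\tilde\delta_n(\bar\zeta-\bar p_j)^n\big).
\]
Each Fourier mode contains exactly one of the free coefficients, and the corresponding term does not vanish on $|\zeta-p_j|=\ell_*$. As before, its contribution to $u-v$ on $|\zeta-p_j|=\ell_*/2$ is a nonzero multiple of its contribution to $u$, and the factor tends to $1$ as $n\to\infty$. This block is an isomorphism too.

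After eliminating these unknowns we are left with \eqref{reduced}. Its Jacobian with respect to $(y,s)$ is $-2\kappa z\Lambda'(r_0^2)\neq0$.
\end{proof}

\subsection{Crossing the boundary}

System II links the other two.

\begin{lemma}
\label{lem crossing}
Let $(c,h,\cS_D)$ be close to $(0,0,\cS_0)$.
\begin{enumerate}[(i)]
\item For $z\in T_\I$, systems I and II give the same values of $s$ and $\cM$.
\item For $\sigma_1\leq|z|\leq\sigma_2$ there is $z'=z+\cO(|c|)$, continuous in $z$ and $c$, such that system II at $z$ and system III at $z'$, with $\omega=h(z')$, give the same values of $s$ and $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the solution of II and move the circle $|\zeta|=\sigma_*$ to $|\zeta|=1$. Fix $\sigma_0$ with $\max(r_+,1/R)<\sigma_0<1$, and let $N:=\{\sigma_0\leq|\zeta|\leq\sigma_*\}$. By \eqref{eq z}, $F$ is meromorphic on the universal cover of $N$. Its derivative has no zero there. Its only poles are simple and lie over $z$, and they occur only in case (ii). So
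\[
q:=(F')^{-1/2},\qquad p:=qF
\]
are holomorphic, with $qp'-pq'=1$. In particular $q''=Vq$ and $p''=Vp$, where $V:=p'q''-q'p''$ is holomorphic.

\textit{Step 1. Continuation of $\tilde F$.} Set $\hat F(\zeta):=\tilde F(1/\zeta)$ and $P(\zeta):=-\zeta^{-2}E(\zeta)\tilde E(1/\zeta)$. The rational factors in \eqref{ansatz} cancel when $\eta=1/\zeta$. Hence \eqref{eq bdry} gives $F'\hat F'=P(1+cF\hat F)^2$ on $|\zeta|=\sigma_*$, that is,
\begin{equation}
\label{riccati}
\hat F'=P\psi^2,\qquad \psi:=q+cp\hat F .
\end{equation}
This is a Riccati equation for $\hat F$. Its coefficients are holomorphic inside $N$ and continuous up to the boundary, and those of $\hat F$ and $\hat F^2$ are $\cO(|c|)$. For small $c$, Picard iteration from a point of the outer circle solves it on two full turns of the cover, with a uniform bound. By uniqueness, the solution agrees with $\hat F$ along the outer circle and has the same multiplier $e^{-2\pi i\beta}$. By Morera's theorem it is a holomorphic continuation of $\hat F$ to $N$.

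The function $\psi/q=1+cF\hat F$ is single-valued, and it equals $1+\cO(|c|)$ away from $z$. In case (i), $\psi$ has no zero, and we put $z':=z$. In case (ii), Rouch\'e's theorem shows that $\psi$ has exactly one zero $z'$ in $N$. It is simple, and $z'=z+\cO(|c|)$. In both cases
\[
b:=\log\frac{(\zeta-z)\,\psi}{(\zeta-z')\,q}
\]
is single-valued, holomorphic and $\cO(|c|)$ on $N$.

\textit{Step 2. The new unknowns.} Define
\begin{align*}
a^\flat(\zeta)&:=a(\zeta)+2\log\frac{\zeta-z'}{\zeta-z}&&\text{for }r_1\leq|\zeta|\leq1,\\
\tilde a^\flat(\eta)&:=\tilde a(\eta)+2\log\frac{1-z\eta}{1-z'\eta}&&\text{for }r_1\leq|\eta|\leq1/\sigma_*,\\
\tilde a^\flat(\eta)&:=(2b-a)(1/\eta)&&\text{for }1/\sigma_*\leq|\eta|\leq1/\sigma_0 .
\end{align*}
The last two formulas agree on $|\eta|=1/\sigma_*$ by \eqref{eq bdry}. The negative Laurent coefficients of $a$ and $\tilde a$ have not changed, so neither have $E$ and $\tilde E$. If we replace $(z,a,\tilde a)$ by $(z',a^\flat,\tilde a^\flat)$ in \eqref{ansatz}, we obtain the same function $F'$ and, by \eqref{riccati}, the continuation of $\tilde F'$. Thus $u$ is unchanged, and \eqref{eq match} and \eqref{eq y} still hold. On the unit circle we have $a^\flat(\zeta)+\tilde a^\flat(1/\zeta)=2\log(\psi/q)$, which is \eqref{eq bdry} with $\sigma=1$. In case (i), \eqref{eq z} is unchanged as well.

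In case (ii) we must check \eqref{eq z out}. By \eqref{riccati}, both $\hat F'$ and $\hat F''$ vanish at $z'$. Since
\[
\psi''=V\psi+c\,(2p'\hat F'+p\hat F''),
\]
it follows that $\psi''(z')=0$. Therefore
\[
\psi^{-2}=\frac{P}{\hat F'}=E(\zeta)\,\zeta^\beta\,\frac{(1-y\zeta)^2}{(\zeta-z')^2}\,e^{-\tilde a^\flat(1/\zeta)}
\]
has no residue at $z'$. This is \eqref{eq z out} at $z'$ with $\omega=h(z')$.

We restore the normalization $a_0^\flat=\tilde a_0^\flat$ by adding opposite small constants to $a^\flat$ and $\tilde a^\flat$. This affects neither the equations nor $\cM$. The functions \eqref{explicit} satisfy $\tilde a(\eta)=-a(1/\eta)$, and $1/\sigma_0>1$. So Cauchy's estimates show that the new unknowns are close to $X_0(z')$ in the norms of system I, respectively III. By Lemma \ref{lem ift}, they form the solution of that system. In particular, $s$ is the same.

\textit{Step 3. The mass.} From $q\psi'-q'\psi=c\hat F+cpqP\psi^2$ we get
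\[
\frac{\hat F\diff F}{1+cF\hat F}=\frac{\hat F}{q\psi}\diff\zeta=\frac1c\diff\log(1+cF\hat F)-Pp\psi\diff\zeta ,
\]
where the first term on the right means $\diff(F\hat F)$ if $c=0$. That term is exact on each of the circles $|\zeta|=1$ and $|\zeta|=\sigma_*$. The second term is single-valued and holomorphic between them. So the first contour integral in \eqref{M def} is the same for both circles, and the other terms are unchanged.
\end{proof}

\begin{lemma}
\label{lem symm}
Let $D$ be admissible, and let the parameters be as in Lemma \ref{lem ift}.
\begin{enumerate}[(i)]
\item Conjugating $z,c,\omega$ and the coefficients of $h$ conjugates $y$, $s$ and $\cM$.
\item In system I, if the solution at $z$ has the values $(y,s,\cM)$, then the solution at $y$ has the values $(z,-s,\cM)$.
\item Suppose that $h=0$, $\omega=0$, and that $D$ is the disjoint union of $A$ and discs centred at $p_0,\dots,p_{m-1}$. Then $s=0$, and $\cM$ depends neither on $z$ nor on the system.
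\end{enumerate}
\end{lemma}

\begin{proof}
Each statement follows from uniqueness and an invariance of the equations. For (i), replace every holomorphic function $f(\zeta)$ by $\overline{f(\bar\zeta)}$, and $j$ by $m-j$. This turns $u(\zeta)$ into $\overline{u(\bar\zeta)}$.

For (ii), exchange $z$ with $y$, $a$ with $\tilde a$ and $\varphi_j$ with $\tilde\varphi_{m-j}$, and replace $s$ by $-s$. This exchanges $F$ with $\tilde F$ and turns $u(\zeta)$ into $u(\bar\zeta)$. The contour integrals in \eqref{M def} are preserved, because conjugation reverses the orientation and $(\tilde F\diff F+F\diff\tilde F)/(1+cF\tilde F)$ is exact.

In (iii), the equations in the discs do not involve $z$. Those in the band, as well as $s$ and $\cM$, are invariant under
\[
\big(z,y,a(\zeta),\tilde a(\eta)\big)\mapsto\big(e^{i\vartheta}z,e^{-i\vartheta}y,a(e^{-i\vartheta}\zeta),\tilde a(e^{i\vartheta}\eta)\big).
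\]
Being holomorphic in $z$, the functions $s$ and $\cM$ are thus independent of $z$ in each system. The three values agree by Lemma \ref{lem crossing}, and $s=-s$ by (ii).
\end{proof}

We define $\cM_0(c)$ to be the value of $\cM$ in (iii) for $D=D_0$.

\subsection{Proof of Theorem \ref{thm curves}}

\textit{Step 1. The choice of $c$.} In case (a), $c$ is given. In case (b), we have $\cM=0$ and $\partial_c\cM\neq0$ at $(c,h,\omega,\cS_D)=(0,0,0,\cS_0)$, for every $z$ and in each system. So the equation $\cM=0$ determines a unique small $c$, holomorphic in the other parameters, and we substitute it. By this uniqueness, Lemmas \ref{lem crossing} and \ref{lem symm} remain true after the substitution, and $c$ transforms in the same way as $\cM$. In both cases we denote the resulting multipliers by $s_\I(z)$, $s_\II(z)$ and $s_\III(z,\omega)$. They also depend on $h$ and $\cS_D$.

\textit{Step 2. The choice of $h$.} Expand $s_\III(z,\omega)=\sum_{n\geq0}s_n(z)\omega^n$. The $s_n$ are holomorphic in a fixed neighbourhood of $|z|=R$. By Cauchy's estimates their norms in the algebra $W(\partial B(0,R))$ are at most $C^{n+1}$. Hence, for small $\|h\|$,
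\[
S(z):=s_\III(z,h(z))
\]
belongs to this algebra and depends holomorphically on $h$ and the parameters. Let $\Pi_+S\in W_+$ be its part with positive frequencies.

We compute the derivative of $S$ with respect to $h$ at the reference parameters. By Lemma \ref{lem symm}(iii) we have $\partial_cs=0$ there, so the substitution in Step 1 does not contribute. By \eqref{reduced}, the derivative is
\[
h\mapsto\frac{h(z)-h(r_0^2/z)}{2\kappa}.
\]
Its positive part is $h/(2\kappa)$. The implicit function theorem now gives a unique small $h$, holomorphic in the parameters, such that
\begin{equation}
\label{control}
\Pi_+S=0 .
\end{equation}
It is real by Lemma \ref{lem symm}(i), and it vanishes for the sets in Lemma \ref{lem symm}(iii). The function $S$ is holomorphic from a neighbourhood of $|z|=\sigma_1$ up to $|z|=R$, where it is continuous. By \eqref{control} it extends holomorphically to all larger $|z|$ and to $z=\infty$.

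\textit{Step 3. The curve.} Let $y(z)$ be given by system I. By Lemma \ref{lem symm}(i) and (ii), the map $\iota(z):=\overline{y(z)}$ is an antiholomorphic involution, and $s_\I\circ\iota=-\overline{s_\I}$. The function
\[
\xi(z):=z\left(\frac{r_0^2}{z\,y(z)}\right)^{1/2}
\]
is close to the identity and satisfies $\xi\circ\iota=r_0^2/\bar\xi$. So the fixed points of $\iota$ form the closed analytic curve $\gamma:=\{|\xi|=r_0\}$. On $\gamma$, the functions $c$ and $\cM$ are real, and $\re s_\I=0$.

\textit{Step 4. The multiplier vanishes.} Let $\mu_i$ be the maximum of $|\re s_\II|$ on $|z|=\sigma_i$, for $i=1,2$. The harmonic function $\re s_\II$ vanishes on $\gamma$ by Lemma \ref{lem crossing}(i). Hence $\mu_1<\mu_2$, unless $\re s_\II\equiv0$.

On the other hand, $s_\II(z)=S(z')$ by Lemma \ref{lem crossing}(ii). Under $z\mapsto z'$, the circle $|z|=\sigma_1$ is mapped to a nearby closed curve, and the circle $|z|=\sigma_2$ is mapped into the unbounded component of the complement of that curve. Since $S$ is holomorphic on this component and at infinity, the maximum principle gives $\mu_2\leq\mu_1$.

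Thus $s_\II$ is a purely imaginary constant. It is also real, by Lemma \ref{lem symm}(i). Consequently $s_\I=s_\II=0$.

\textit{Step 5. The solutions.} Let $z\in\gamma$. The solution of system I is fixed by the composition of the two symmetries in Lemma \ref{lem symm}(i) and (ii). This means that $y=\bar z$, that $\beta$ is real, and that $\tilde F(\bar\zeta)=\overline{F(\zeta)}$ in the band and in the discs. Since $s=0$, formulas \eqref{u band} and \eqref{u disc} reduce to \eqref{liouville}. We use \eqref{liouville} to define $u$ on the whole band and on the discs $B(p_j,\ell_*/2)$. In each of these regions $F$ is locally univalent and has exactly one pole. The pole is $x_0=z$ in the band, and it is the zero $x_j$ of $\varphi_j$ in the $j$-th disc.

Suppose that $c>0$. Then $u$ is smooth across the poles, solves $-\Delta u=8cKe^u$, and vanishes on $|\zeta|=1$ by \eqref{eq bdry}. On each annulus between $\Gamma$ and $\Gamma'$, the functions $u$ and $v$ solve the same equation, have the same boundary values and are bounded by $M+1$. As $c$ is small, they coincide. Together they form a solution $u_z$ of \eqref{weighted}, real-analytic in $z$. To compute its mass, we apply Stokes' theorem to
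\[
\frac1{2i}\diff\bigg(\frac{\bar F\diff F}{1+c|F|^2}\bigg)=Ke^u\diff(\re\zeta)\wedge\diff(\im\zeta)
\]
on $D\setminus U$. Each of the $m$ poles contributes $\pi/c$, and comparison with \eqref{M def} gives \eqref{mass formula}.

If $c=0$, the same gluing gives a function which vanishes on $\partial D$ and is harmonic except for the singularities $-4\log|\zeta-x_j|$. It therefore equals $8\pi\sum_{j=0}^{m-1}G_D(x_j,\cdot)$. Assertion (iii) now follows from \eqref{liouville} and the continuity of $X$ and $v$ in $z$.

It remains to prove the last claim in (iv). If $c\equiv0$ on $\gamma$ in case (b), then $c\equiv0$ in system II by the identity theorem. By Lemma \ref{lem crossing}(ii) and the identity theorem, $c$ also vanishes in system III for $\omega=h(z)$ and $|z|\leq R$. So $h$ solves equation \eqref{control} of case (a) with $c=0$, and we conclude by uniqueness. \qed

\section{Proof of Theorems \ref{thm main} and \ref{thm gelfand}}
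\label{sec proof}

To prove Theorem \ref{thm main}, we need a connected set $D$ for which the function $c$ in Theorem \ref{thm curves}(b) changes sign. In the first three subsections $m\geq2$ is fixed.

\subsection{Balancing the masses}

Let $D_0(\ell)$ be the set $D_0$ with the radius $\ell_*$ replaced by a nearby number $\ell$. We keep $\Gamma$ and $\Gamma'$ fixed.

\begin{lemma}
\label{lem balance}
One can choose $r$, $\ell_0$ and $\ell_*$ so that $\cM_0(0)=0$ and $\cM_0'(0)\neq0$. For $D=D_0(\ell)$, the function $c$ of Theorem \ref{thm curves}(b) is then a constant, which changes sign as $\ell$ passes through $\ell_*$.
\end{lemma}

\begin{proof}
For $D=D_0(\ell)$ and $h=0$, the number $\cM$ is a sum of contributions of the components. The contribution $\cM_A(c)$ of the annulus does not depend on the discs. On a disc $B(p,\ell)$, the function
\[
\log\frac{\alpha^2}{(c+\alpha^2|\zeta-p|^2)^2}
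\]
solves \eqref{weighted} if $\nu:=\alpha\ell^2$ satisfies $\nu(1-\nu)=c\ell^2$, and its mass is $8\pi\nu$. The two roots are $\nu_-=c\ell^2+c^2\ell^4+\cO(c^3)$ and $\nu_+=1-\nu_-$. By uniqueness, $\nu_-$ gives the function $v$ on $B(p_0,\ell_0)$. Likewise, $\nu_+$ gives the solution in the other discs, where $\varphi_j=\alpha(\zeta-p_j)$. By \eqref{mass formula},
\begin{equation}
\label{M0}
\cM=\cM_A(c)+\pi\big(\ell_0^2-(m-1)\ell^2\big)+\pi c\big(\ell_0^4-(m-1)\ell^4\big)+\cO(c^2).
\end{equation}
By Lemma \ref{lem thin}, we can fix $r$ so close to $1$ that $\mu:=\cM_A(0)/\pi$ lies in $(0,(8m)^{-2})$. For small $\ell_0$, define $\ell_*\in(0,\frac1{8m})$ by $(m-1)\ell_*^2=\mu+\ell_0^2$. Then $\cM_0(0)=0$ and
\[
\cM_0'(0)=\cM_A'(0)+\pi\Big(\ell_0^4-\frac{(\mu+\ell_0^2)^2}{m-1}\Big).
\]
Since $\mu\neq0$, this is a nonconstant polynomial in $\ell_0^2$. We choose $\ell_0$ so that it does not vanish.

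For $D=D_0(\ell)$, Theorem \ref{thm curves}(b) gives $h=0$, and $c$ is the small zero of \eqref{M0}. It changes sign together with $\ell-\ell_*$.
\end{proof}

\subsection{Breaking the rotation invariance}

Next we join the empty chamber $B(p_0,\ell_0)$ to the annulus, so as to make $\cM$ nonconstant along $\gamma$. We do not compute $\cM$, but compare two chambers. For small $\tau,\delta>0$, set
\begin{gather*}
B_2:=B(p_0,\ell_0),\qquad B_1:=B_2\cap\{\re\zeta>p_0-\ell_0+\tau\},\\
Q_\delta:=\{p_0<\re\zeta<\tfrac{1+r}2,\ |\im\zeta|<\delta\},\\
A_i:=A\cup Q_\delta\cup B_i,\qquad D_i(\ell):=A_i\cup\bigcup_jB(p_j,\ell)\qquad(i=1,2).
\end{gather*}
Thus $B_1$ is the disc $B_2$ without a small cap opposite to the channel. By Lemma \ref{lem domain}, Theorem \ref{thm curves} applies to $D_i(\ell)$ when $\tau$, $\delta$ and $|\ell-\ell_*|$ are small.

\begin{lemma}
\label{lem nonconstant}
Fix a small $\tau>0$. For every sufficiently small $\delta$ there is $i\in\{1,2\}$ such that, for all $\ell$ near $\ell_*$, the function $\cM$ given by Theorem \ref{thm curves}(a) for $D=D_i(\ell)$ and $c=0$ is not constant on $\gamma$.
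\end{lemma}

\begin{proof}
Let $G_i$ be the Green's function of $A_i$, extended by zero, and let $U_i:=A_i\cap B(0,r_2)$. For $c=0$, the equations in the band and \eqref{control} form a closed system. It involves the domain only through the linear operator
\[
\cL_i:C(\partial B(0,r_2))\to W(\partial B(0,r_1))
\]
given by harmonic extension to $U_i$, with zero data on the rest of $\partial U_i$. By the implicit function arguments of Section \ref{sec curves}, the series $h$, the points $z_\pm:=\xi^{-1}(\pm r_0)\in\gamma$, and the unknowns in the band at $z_\pm$ are Lipschitz functions of $\cL_i$. They do not depend on $\ell$. As $\delta\to0$, the operator $\cL_i$ tends to that of $A$, so $h\to0$ and $z_\pm\to\pm r_0$.

The discs $B(p_j,\ell)$ contribute to $\cM$ a number which is constant along $\gamma$. Let $\cM_i^\pm$ be the rest of $\cM$ at $z_\pm$. It consists of two contour integrals in the band and of
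\begin{equation}
\label{bulk}
\int_{U_i}Ke^{8\pi G_i(z_\pm,\cdot)} .
\end{equation}
It suffices to show that $\cM_2^+-\cM_1^+\neq\cM_2^--\cM_1^-$. All limits below are taken as $\delta\to0$, and we put $\eps:=G_2(r_0,p_0)\to0$.

\textit{Step 1. The two Green's functions.} Consider a positive harmonic function on $A$ or $B_2$ which is continuous up to the boundary and vanishes there outside an arc shrinking to a point. By the Poisson formula, after normalization at an interior point it converges to the normalized Poisson kernel, uniformly away from the limit point.

We apply this to $G_2(\cdot,p_0)$ on $A$. If $x\to\pm r_0$, then $G_2(x,p_0)/\eps\to k_\pm$, where $k_+=1>k_->0$. The strict inequality follows by comparing the Poisson kernel of $A$ at $r$ with its reflection in the imaginary axis. Applying the same fact to $G_2(x,\cdot)$ on $B_2$, we find that $G_2(x,\cdot)/\eps\to k_\pm\mathcal P$ uniformly on the cap $B_2\setminus B_1$. Here $\mathcal P$ is the Poisson kernel of $B_2$ at $p_0+\ell_0$, with $\mathcal P(p_0)=1$.

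The function $w_x:=G_2(x,\cdot)-G_1(x,\cdot)$ is harmonic in $A_1$. It equals $G_2(x,\cdot)$ on the cap and vanishes on the rest of $\partial A_1$. Hence $0\leq w_x\leq C\eps$. Since both mouths of the channel shrink to points,
\begin{equation}
\label{w limit}
w_x/\eps\to0\ \text{ locally uniformly in }A,\qquad w_x/\eps\to k_\pm w\ \text{ in }B_2 .
\end{equation}
Here $w=\mathcal P$ on the cap, and in $B_1$ the function $w$ is harmonic, equal to $\mathcal P$ on the chord and to $0$ on the circular arc. In particular $w>0$.

\textit{Step 2. The two operators.} Let $|g|\leq1$ on $\partial B(0,r_2)$, and let $v_i$ be its harmonic extension to $U_i$. On that circle $G_2(r_0,\cdot)\geq G_A(r_0,\cdot)\geq1/C$. The maximum principle gives $|v_2|\leq CG_2(r_0,\cdot)$ in $U_2$, and then $|v_2-v_1|\leq Cw_{r_0}$ in $U_1$. By \eqref{w limit} and interior estimates,
\[
\|\cL_2-\cL_1\|=o(\eps).
\]
So $h$, $z_\pm$ and the contour integrals differ by $o(\eps)$ for the two domains.

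\textit{Step 3. The two masses.} The gradient of $G_2(x,\zeta)$ in $x$ is uniformly bounded for $x$ near $\pm r_0$ and $\zeta\in U_2$. At the cost of an error $o(\eps)$, we may thus use the weight $K$ and the points $z_\pm$ of the first domain in both integrals \eqref{bulk}. This gives
\begin{align*}
\cM_2^\pm-\cM_1^\pm&=\int_{B_2\setminus B_1}K+\int_{U_2}Ke^{8\pi G_1(z_\pm,\cdot)}\big(e^{8\pi w_{z_\pm}}-1\big)+o(\eps)\\
&=\int_{B_2\setminus B_1}K+8\pi k_\pm\,\eps\int_{B_2}w+o(\eps).
\end{align*}
The second line follows from \eqref{w limit} and dominated convergence, since $K\to1$ and $G_1(z_\pm,\cdot)\to0$ in $B_2$. The first integral is the same for both signs, and $k_+\neq k_-$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

Choose $r,\ell_0,\ell_*$ as in Lemma \ref{lem balance}, and let $J$ be a short compact interval with midpoint $\ell_*$. Next choose $\tau$, and then $\delta$, small, and take $i$ from Lemma \ref{lem nonconstant}. For $\ell\in J$, let $c_\ell$ be the function given by Theorem \ref{thm curves}(b) for $D_i(\ell)$. By Lemma \ref{lem domain}, its maximum and minimum are continuous in $\ell$. By Lemmas \ref{lem balance} and \ref{lem domain}, $c_\ell$ is strictly positive for one endpoint of $J$ and strictly negative for the other.

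For no $\ell\in J$ does $c_\ell$ vanish identically. Otherwise, Theorem \ref{thm curves}(iv) would give $\cM\equiv0$ in case (a) with $c=0$, contrary to Lemma \ref{lem nonconstant}. The sets
\[
\{\ell\in J:\min c_\ell\geq0\}\qquad\text{and}\qquad\{\ell\in J:\max c_\ell\leq0\}
\]
are therefore closed, nonempty and disjoint, so they do not cover $J$. We fix $\ell$ for which $c_\ell$ takes both signs.

This property persists under small changes of $\cS_D$. By Lemma \ref{lem domain}, it thus survives the following three modifications of $D_i(\ell)$, each of which preserves admissibility.
\begin{enumerate}[(1)]
\item Join each disc $B(p_j,\ell)$ to $A$ by a thin radial channel, all of the same width. The set is now connected, and its only hole is the closure of a Jordan domain containing $0$.
\item Let $f$ be the Riemann map of $\DD$ onto this Jordan domain with $f(0)=0$ and $f'(0)>0$. Replace the hole by $f(\{|\zeta|\leq t\})$, with $t<1$ close to $1$.
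\item Remove $k-1$ small disjoint closed discs from $B_1$, centred on the real axis.
\end{enumerate}
We obtain a domain $D$ with real-analytic boundary and $k$ holes, for which the real-analytic function $c$ of Theorem \ref{thm curves}(b) changes sign on $\gamma$. Choose an analytic arc $z:[0,1]\to\gamma$ with $c(z(0))=0$ and $c(z(t))>0$ for $t>0$, and set
\[
\Omega:=\Phi(D),\qquad u_t:=u_{z(t)}\circ\Phi^{-1},\qquad\lambda_t:=8c(z(t)).
\]
Since $\Phi$ is conformal on $B(0,R)\supset\overline D$, the domain $\Omega$ has real-analytic boundary and $k$ holes. The function $u_t$ solves \eqref{gelfand} with $\lambda=\lambda_t$, and it is smooth up to the boundary by elliptic regularity. As $\cM\equiv0$, formula \eqref{mass formula} gives $\lambda_t\int_\Omega e^{u_t}=8\pi m$. This proves (i). Assertion (ii) follows from Theorem \ref{thm curves}(iii), the $q_j$ being the images under $\Phi$ of the points $x_0,\dots,x_{m-1}$ at $t=0$. \qed

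\subsection{Proof of Theorem \ref{thm gelfand}}

Take $m=1$ and any $r$ and $\ell_0$ as in Section \ref{sec curves}. Let $D$ be obtained from $A\cup Q_\delta\cup B(p_0,\ell_0)$ by the modifications (2) and (3) above. By Lemma \ref{lem domain}, we can make $\cS_D$ as close to $\cS_0$ as we wish. Apply Theorem \ref{thm curves}(a) with a small $c>0$. The functions $u_z\circ\Phi^{-1}$, $z\in\gamma$, form a closed real-analytic curve of solutions of \eqref{gelfand} on $\Omega=\Phi(D)$, with $\lambda=8c$. For small $c$ this curve is not constant, because by Theorem \ref{thm curves}(iii) the function $u_z$ is large at $z$ and bounded away from $z$.

A smooth bounded planar domain with infinite isometry group is a disc or a round annulus. This is excluded if $k\geq2$. If $k=1$, the hole of $D$ contains the points $p_0\pm2i\ell_0$ and does not meet $B(p_0,\ell_0)$. Since $\Phi$ is close to the identity, the hole of $\Omega$ is not convex, so $\Omega$ is not a round annulus. Finally, a dilation of $\Omega$ turns $8c$ into any prescribed $\lambda>0$. \qed

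\appendix

\section{Dependence on the domain}
\label{app domain}

\begin{lemma}
\label{lem domain}
In each of the following operations on a fixed admissible set, the change in $\cS_D$ tends to zero with the size of the operation: joining disc components to $A$ by thin channels, cutting a small cap off a disc component, changing the radius of a disc component, removing small discs, and shrinking a hole slightly.
\end{lemma}

\begin{proof}
Let $D\subset D'$ be admissible, and mark the objects belonging to $D'$ by a prime. Let $\chi$ solve $-\Delta\chi=1$ in $U$, with $\chi=1$ on $\Gamma$ and $\chi=0$ on $\partial U\setminus\Gamma$. We claim that
\begin{equation}
\label{S estimate}
\|\cS_{D'}-\cS_D\|\leq C\big(\|\chi'-\chi\|_{L^1(U)}+|U'\setminus U|\big).
\end{equation}
Indeed, $|v'|\leq C\chi'$ by the maximum principle. On $\partial U$ we therefore have $|v'-v|\leq C(\chi'-\chi)$, and $\chi'-\chi$ is harmonic in $U$. Hence
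\[
|v'-v|\leq C(\chi'-\chi)+C|c|\int_UG_U(\cdot,\zeta)\,|v'-v|(\zeta)\qquad\text{in }U .
\]
Since $U\subset\DD$, the Green's operator has norm at most $\frac14$ on $L^1(U)$. For small $c_0$ we obtain $\|v'-v\|_{L^1(U)}\leq C\|\chi'-\chi\|_{L^1(U)}$. This controls the second component of $\cS_{D'}-\cS_D$. It also controls the first one, in $C^1(\Gamma')$, by interior estimates. Here we use that $|\Delta(v'-v)|\leq C|v'-v|$ and that $U$ contains a fixed neighbourhood of $\Gamma'$. Thus \eqref{S estimate} holds.

In all the listed operations $|U'\setminus U|\to0$, and $\chi'-\chi$ is a uniformly bounded harmonic function in $U$. For thin channels and small discs, its boundary values vanish outside a set which shrinks to finitely many points, so that the harmonic measure of this set tends to zero. In the other cases the boundary values tend to zero uniformly, by the barrier coming from the exterior cone condition. In either situation $\|\chi'-\chi\|_{L^1(U)}\to0$.
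\end{proof}

The proof also covers a thin channel attached to a disc from which a cap has been cut off, as in the definition of $D_1(\ell)$.

\section{Computations on the annulus}
\label{app annulus}

We write $L:=\log(1/r)$.

\begin{lemma}
\label{lem Lambda}
The function $\Lambda$ in \eqref{Lambda} has exactly one zero $r_0^2$ in $(r,1)$, and $\Lambda'(r_0^2)<0$. The number $d:=\log(1/r_0)$ satisfies $0<L-2d\leq L^2$.
\end{lemma}

\begin{proof}
Each bracket in \eqref{Lambda} vanishes at $t=r$ and has positive derivative on $[r,1)$. Hence $\Lambda(r)=1$ and $\Lambda'<0$. Since $\Lambda(t)\to-\infty$ as $t\to1$, the first assertion follows, and $2d<L$.

At $t=r_0^2$ all brackets are positive, and their sum is $d/L<\frac12$. The bracket with $n=0$ gives
\[
\frac1{e^{2d}-1}-\frac1{e^{2L-2d}-1}\leq\frac12 .
\]
Using $\frac1x-\frac12\leq\frac1{e^x-1}\leq\frac1x$ for $x>0$, we deduce $\frac1{2d}-\frac1{2L-2d}\leq1$. Thus $L-2d\leq2d(L-d)\leq L^2$.
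\end{proof}

\begin{lemma}
\label{lem thin}
For $r$ close to $1$, the contribution of the annulus to $\cM_0(0)$ satisfies $L/C\leq\cM_A(0)\leq CL$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
We use system I at $z=y=r_0$. By \eqref{explicit}, $F$ extends to all of $A$, with $|F'|^2=e^{8\pi G_A(r_0,\cdot)}$, and the form $\bar F\diff F$ is single-valued. By Lemma \ref{lem Lambda}, the disc $B:=B(r_0,L/4)$ is compactly contained in $A$ for small $L$. Stokes' theorem turns \eqref{M def} into
\[
\cM_A(0)=\int_{A\setminus B}|F'|^2+\frac1{2i}\oint_{\partial B}\bar F\diff F .
\]
We have $0\leq G_A\leq G_\DD$ and $|1-r_0\zeta|\leq L+|\zeta-r_0|$. Therefore
\[
1\leq|F'(\zeta)|\leq\Big|\frac{1-r_0\zeta}{\zeta-r_0}\Big|^2\leq25\qquad\text{on }A\setminus B .
\]
So the first integral is comparable to $|A\setminus B|$, and hence to $L$. The second one is unchanged if a constant is subtracted from $F$, and so it is $\cO(L^2)$.
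\end{proof}

\end{document}
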